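\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,bm}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\bk}{{\bm\kappa}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Typicality and Thermalization of the Boltzmann Entropy for Quantum Field Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yoshida's Boltzmann entropy, defined for pure states of a lattice quantum field by shifts in wavevector space, is studied. Its agreement with the thermodynamic entropy was originally derived by assuming that the terms generated by the shifts are negligible. Here the agreement is proved without that assumption, for short-range fermionic and stable bosonic fields, in the canonical and microcanonical ensembles, with exponentially small fluctuations. The error estimate obtained from the assumption is shown to be false. An exact criterion for time dependence is given, and eigenstate thermalization of this entropy is proved for fermionic interactions arbitrarily close to any given one. Finally, for finite-range fermions in a volume $V$, a suitable many-body deformation of norm $O(\ln V)$ makes the entropy of any prescribed state of sharp energy rise from $O(\ln V)$ to the thermodynamic value. For a typical deformation of that size, all such states have the thermodynamic value from the start.
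\end{abstract}

\section{Introduction}
Thermal equilibrium may be attributed to an ensemble or to an individual pure state. The second view rests on typicality: in a large system, almost all states of an equilibrium ensemble give nearly the same values to the quantities of interest \cite{PSW}. It calls for an entropy that is a function of the pure state, takes the thermodynamic value on typical states, and can change under Hamiltonian dynamics. Such a function is called a Boltzmann entropy \cite{GLTZ}.

Von Neumann obtained one from a decomposition of the Hilbert space into macroscopic subspaces \cite{vN}. \v{S}afr\'anek, Deutsch and Aguirre combined coarse-graining in position with a measurement of energy \cite{SDA}. Equilibration of such observational entropies has since been established in several settings \cite{Meier,Schindler}. Very recently, laws of entropy increase were obtained for a macroscopic entropy density \cite{Chiba} and for random-matrix models \cite{IT}.

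A different construction, which needs no macroscopic subspaces, was proposed by Yoshida \cite{Y19} (hereafter Y19). The field is shifted slightly in wavevector space and then dephased in the energy basis. Y19 derived typicality in the canonical ensemble from an assumption, called (A1), that all terms produced by the shift can be dropped in the thermodynamic limit. The validity of (A1), the microcanonical case, the eigenstate thermalization hypothesis (ETH) \cite{Deutsch,Srednicki} for this entropy, and the existence of an actual thermalization process were left open. We know of no later work that settles these questions, and the results above concern other entropies.

The aim of this paper is to address them. We prove typicality in both ensembles without (A1), and replace the conditional variance bound $O(V^{1+\alpha})$ of Y19, where $0<\alpha<1$, by an exponentially small one (R1). The terms dropped in (A1) can in fact diverge (R2). We determine exactly when the entropy depends on time (R3). We then prove the ETH for interactions arbitrarily close to any given one (R4), and show that complete thermalization of the entropy is possible but atypical among small deformations of the Hamiltonian (R5).

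The paper is organized as follows. Section~\ref{s:gen} recalls the definition, Sec.~\ref{s:ens} treats ensembles of pure states, and Sec.~\ref{s:field} specifies the fields. The results (R1)--(R3) are proved in Sec.~\ref{s:main}, and (R4) and (R5) in Sec.~\ref{s:therm}. Section~\ref{s:disc} discusses them in relation to earlier work.

\section{General formalism}
\label{s:gen}
Consider $N$ bosons or fermions on $(\mathbb Z/L\mathbb Z)^d$, with $V=L^d$. The thermodynamic limit is taken with $N/V$ tending to a positive density, which is less than one for fermions. The Hilbert space $\cH_N$ has dimension $D$, with $\ln D=O(V)$. We take $V$ large throughout. The Hamiltonian $H$ is translation invariant. Let $|j\ra$ be an orthonormal eigenbasis of $H$ and of the momentum (defined modulo $2\pi$), with energies $E_j$ and projections $\sP_j=|j\ra\la j|$.

The shift operator is
\[
U_\bk=\exp\Big(\ri\sum_{\bm x}\bk\cdot\bm x\,\hat n_{\bm x}\Big),\qquad \hat n_{\bm x}=a_{\bm x}^\dagger a_{\bm x}.
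\]
It maps $a_{\bm k}$ to $a_{\bm k+\bk}$ and raises the momentum by $N\bk$. As in Y19, $\bk$ runs over the set $\mathcal K'$ of vectors $2\pi\bm m/L$ with integers $|m_i|\le\zeta_0L^{1-\alpha}/2$, where $\zeta_0>0$ and $0<\alpha<1$ are fixed. Thus $M:=|\mathcal K'|$ is of order $V^{1-\alpha}$, and $\kappa_{\max}:=\max|\bk|=O(V^{-\alpha/d})$. The Boltzmann entropy of Y19 is
\begin{equation}
S(\psi)=\eta(f(\psi)),\qquad f_j(\psi)=\la\psi|Q_j|\psi\ra,\qquad
Q_j=\frac1M\sum_{\bk\in\mathcal K'}U_\bk^\dagger\sP_jU_\bk ,
\end{equation}
where $\eta(f)=-\sum_jf_j\ln f_j$. Denote the average over an equilibrium ensemble $X$ by an overline and its thermodynamic entropy by $S(X)$. The requirements of Y19 are the following.
\begin{description}
\item[(S1)] $\overline{S(\psi)}/S(X)\to1$.
\item[(S2)] $\mathrm{Var}\,S(\psi)/S(X)^2\to0$.
\item[(S3)] At finite $V$, $\rd S(\psi(t))/\rd t|_{t=0}\ne0$ with positive probability.
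\end{description}

We have $\sum_jQ_j=1$ and $\tr\,Q_j=1$. Put
\[
\tilde H:=\sum_jE_jQ_j=\frac1M\sum_\bk U_\bk^\dagger HU_\bk,\qquad \Delta_H:=\|\tilde H-H\|.
\]
For a density operator $\rho$ let $f_j(\rho)=\tr[\rho Q_j]$. With $Z(\beta)=\tr\,\ee^{-\beta H}$, we have for every real $\beta$
\begin{equation}
-\tr[\rho\ln\rho]\ \le\ \eta(f(\rho))\ \le\ \beta\,\tr[\rho\tilde H]+\ln Z(\beta).
\label{e:sand}
\end{equation}
The first inequality holds because $f(\rho)$ is the image of the spectrum of $\rho$ under a doubly stochastic matrix. The second is the positivity of the relative entropy of $f(\rho)$ with respect to $\ee^{-\beta E_j}/Z(\beta)$. In particular, every normalized state obeys
\begin{equation}
S(\psi)\le\beta\la\psi|H|\psi\ra+\ln Z(\beta)+|\beta|\Delta_H .
\label{e:max}
\end{equation}
These inequalities will replace the expansion in the shift used in Y19.

\section{Ensembles of pure states}
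\label{s:ens}
We use two ensembles with $\overline{|\psi\ra\la\psi|}=\rho$. In the \textit{normal model}, $\psi$ is a centered complex Gaussian vector with covariance $\rho$. In the \textit{spherical model}, $\psi$ is uniform on the unit sphere of a subspace of dimension $\Omega$, and $\rho$ is the normalized projection onto that subspace. Both satisfy
\begin{equation}
\overline{|\la\xi|\psi\ra|^4}\le2\la\xi|\rho|\xi\ra^2\quad\text{for all }\xi .
\label{e:four}
\end{equation}

\begin{description}
\item[(L1)] Any ensemble satisfying (\ref{e:four}) has $\eta(f(\rho))-\ln2\le\overline{S(\psi)}\le\eta(f(\rho))$.
\end{description}
\pf Since $\overline{f_j}=f_j(\rho)$, the upper bound follows from concavity. Minkowski's inequality and (\ref{e:four}) give $\overline{f_j^2}\le2\overline{f_j}^{\,2}$. Jensen's inequality with the weight $f_j/\overline{f_j}$ then gives
\[
\overline{f_j\ln f_j}\le\overline{f_j}\,\ln\big(\overline{f_j^2}/\overline{f_j}\big)\le\overline{f_j}\,\ln(2\overline{f_j}).
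\]
Summing over $j$ proves the lower bound. \eop

\begin{description}
\item[(L2)] In both models, $\mathrm{Var}\,S(\psi)\le12\|\rho\|(\ln D)^2$ when $\ln D\ge3$.
\end{description}
\pf Regard $\cH_N$ as a real Euclidean space. Since $|\nabla f_j|\le2\sqrt{f_j}$, the function $S$ is continuously differentiable, with
\[
\nabla S=-\frac2M\sum_\bk U_\bk^\dagger\sum_j(1+\ln f_j)\sP_jU_\bk\psi .
\]
Convexity of the squared norm gives $|\nabla S|^2\le4\sum_jf_j(1+\ln f_j)^2$. For $x>0$,
\[
x(1+\ln x)^2\le(x+D^{-1})(\ln D)^2+2x^2 .
\]
Indeed, the left side increases on $(0,1/D]$, we have $|1+\ln x|\le\ln D$ on $[1/D,1]$, and $(1+\ln x)^2\le2x$ for $x\ge1$. As $\sum_jf_j=\|\psi\|^2$ and $\overline{\|\psi\|^4}\le2$, it follows that
\[
\overline{|\nabla S|^2}\le8(\ln D)^2+16\le12(\ln D)^2 .
\]
The Poincar\'e inequality $\mathrm{Var}\,S\le c\,\overline{|\nabla S|^2}$ holds with $c=\|\rho\|/2$ for the Gaussian measure and with $c=1/(2\Omega-1)\le\|\rho\|$ for the sphere \cite{BGL}. \eop

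\section{Quantum field systems}
\label{s:field}
For fermions, let $\Phi$ be a translation-invariant interaction on $\mathbb Z^d$. Each term $\Phi(X)$ is self-adjoint, conserves the particle number and acts on the finite set $X$. The Hamiltonian on the torus is the sum of those terms that fit in a cube of side $L$, with $X$ counted modulo $L\mathbb Z^d$. We call $\Phi$ \textit{short-range} if $\sum_{X\ni0}\|\Phi(X)\|/|X|<\infty$, and \textit{finite-range} if the diameters of its terms are bounded.

For bosons we take a finite-range, number-conserving polynomial in the field with at most $m$-body terms. We call it \textit{stable} if $H\ge c\sum_{\bm x}\hat n_{\bm x}^m-CV$ with $c>0$, or if it consists of hopping terms and a function of the $\hat n_{\bm x}$, as in the Bose--Hubbard model.

Like Y19, we consider thermodynamically sound systems: at each $\beta>0$ the energy is $O(V)$ and the canonical entropy $S(\beta)$ is at least a positive multiple of $V$.

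The shift will enter the estimates through the mean work $W:=\tr[\rho(\tilde H-H)]$.
\begin{description}
\item[(L3)] For short-range fermions, $\Delta_H=o(V)$ and $\max_\bk\|U_\bk^\dagger HU_\bk-H\|=o(V)$. For finite-range fermions, $\Delta_H=O(V^{1-2\alpha/d})$. For stable bosons, $W=O(V^{1-2\alpha/d})$ in any translation-invariant state of energy $O(V)$. For bosons of Bose--Hubbard type, the same bound holds for $\Delta_H$.
\end{description}
\pf Fix $\bm x_0\in X$. By number conservation, $U_\bk^\dagger\Phi(X)U_\bk=\ee^{-\ri G}\Phi(X)\ee^{\ri G}$ with $G=\sum_{\bm x\in X}\bk\cdot(\bm x-\bm x_0)\hat n_{\bm x}$. Here $\|G\|\le g_X:=\kappa_{\max}|X|\,\mathrm{diam}X$. A single shift therefore changes $\Phi(X)$ by at most $2\|\Phi(X)\|\min\{1,g_X\}$. In the average over $\pm\bk$ the first order cancels, as in the argument of Lieb, Schultz and Mattis \cite{LSM}, and we obtain
\[
\Delta_H\le2V\sum_{X\ni0}\frac{\|\Phi(X)\|}{|X|}\min\{1,g_X^2\}.
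\]
The fermionic statements follow by dominated convergence.

For bosons, the average multiplies a monomial $a^\dagger_{\bm x_1}\cdots a^\dagger_{\bm x_l}a_{\bm y_l}\cdots a_{\bm y_1}$ by the mean of $\cos[\bk\cdot\sum_i(\bm x_i-\bm y_i)]$, which is $1+O(\kappa_{\max}^2)$. The Cauchy--Schwarz and H\"older inequalities bound the expectation of the monomial by $\tr[\rho\,\hat n_0^m]$. This is $O(1)$ under the first form of stability. Under the second form only the hopping terms are changed, and their total norm is $O(N)$. \eop

\section{Boltzmann entropy for quantum field systems}
\label{s:main}
We first establish (S1) and (S2).
\begin{description}
\item[(R1)] Let $H$ be any translation-invariant Hamiltonian and $\beta>0$. In the normal model with $\rho=\ee^{-\beta H}/Z(\beta)$,
\begin{equation}
-\ln2\le\overline{S(\psi)}-S(\beta)\le\beta W,\qquad
\mathrm{Var}\,S(\psi)\le12(\ln D)^2\,\ee^{-S(2\beta)/2}.
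\label{e:can}
\end{equation}
In the spherical model on an energy shell with dimension $\Omega$ and upper edge $E$,
\begin{equation}
\ln\Omega-\ln2\le\overline{S(\psi)}\le\beta E+\ln Z(\beta)+\beta W,\qquad
\mathrm{Var}\,S(\psi)\le\frac{12(\ln D)^2}{\Omega}.
\label{e:mic}
\end{equation}
Consequently, for sound short-range fermions and sound stable bosons, (S1) and (S2) hold in the canonical ensemble at every positive temperature. They hold in the microcanonical ensemble whenever it is thermodynamically equivalent to a canonical one, that is, $\ln\Omega=\beta E+\ln Z(\beta)+o(V)$ with $E=\tr[H\ee^{-\beta H}]/Z(\beta)+o(V)$. In both cases the variance is exponentially small in $V$.
\end{description}
\pf The bounds on the mean follow from (L1) and (\ref{e:sand}). For the variance we use (L2). In the spherical model $\|\rho\|=1/\Omega$. In the canonical case let $F(\beta)=-\beta^{-1}\ln Z(\beta)$. Since $F'(\beta)=S(\beta)/\beta^2$ and $S(\beta)$ is nonincreasing,
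\[
\|\rho\|^2\le\tr\,\rho^2=\ee^{-2\beta[F(2\beta)-F(\beta)]}\le\ee^{-S(2\beta)}.
\]
Finally, $W=o(V)$ by (L3). \eop

Under (A1), Y19 obtained $\overline{S(\psi)}=S(\beta)+O(V^{-(1-\alpha)})$. This estimate fails even for a free field, so (R1) could not have been reached by justifying (A1) in the form in which it was used.
\begin{description}
\item[(R2)] For the Fermi gas $H=-2\sum_{\bm k}\sum_{i=1}^d\cos k_i\,\hat n_{\bm k}$ with $d\ge3$ and the wavevector Fock basis, the canonical normal model gives
\[
\overline{S(\psi)}-S(\beta)=(1-\alpha+o(1))\ln V .
\]
\end{description}
\pf Each $U_\bk$ permutes the Fock states up to sign. Hence $\eta(f(\rho))-S(\beta)$ is the mutual information between a uniformly chosen $\bk$ and a Fock state drawn from $U_\bk\rho U_\bk^\dagger$. It is at most $\ln M$. We show that the Fock state determines $\bk$ with high probability.

Let $Y_i=\sum_{\bm k}\ee^{\ri k_i}\hat n_{\bm k}$. Its mean in $\rho$ is $y=-\tr[\rho H]/2d$, which for the ideal gas at $\beta>0$ is a positive quantity of order $V$. The shift multiplies $Y_i$ by $\ee^{\ri\kappa_i}$. Distinct occupation numbers have nonpositive covariance in $\rho$. This is Newton's inequality $e_{N-2}e_N\le e_{N-1}^2$ for the elementary symmetric polynomials in the Boltzmann factors of the other modes. The rows of the covariance matrix sum to zero, because $N$ is fixed. Therefore
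\[
\tr[\rho|Y_i-y|^2]\le2\sum_{\bm k}\mathrm{Var}\,\hat n_{\bm k}\le V/2 .
\]
The possible means $\ee^{\ri\kappa_i}y$ are at least $2y\sin(\pi/L)$ apart. By Chebyshev's inequality, choosing the nearest one for each $i$ recovers $\bk$ with error probability $O(L^2/V)=o(1)$. By Fano's inequality the mutual information is $(1-o(1))\ln M$, and (L1) completes the proof. \eop

We turn to (S3). Time dependence of the $f_j$ does not by itself exclude a cancellation in $S$. The next result does.
\begin{description}
\item[(R3)] If every $Q_j$ commutes with $H$, then $S$ is conserved. Otherwise $\rd S(\psi(t))/\rd t|_{t=0}\ne0$ for almost every $\psi\in\cH_N$, so that (S3) holds with probability one in the canonical normal model. The second case occurs whenever $[H,\tilde H]\ne0$.
\end{description}
\pf The first statement is immediate, and the last follows from $\tilde H=\sum_jE_jQ_j$. Put $h_j(\psi)=\la\psi|\ri[H,Q_j]|\psi\ra$. Where all $f_j$ are positive,
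\[
\rd S/\rd t=-\sum_jh_j\ln f_j .
\]
This set is the complement of finitely many proper complex subspaces, so it is connected and of full measure. The right side is real analytic there. It is thus either nonzero almost everywhere or identically zero. Suppose the latter.

Consider the real quadratic polynomials $\tau\mapsto f_j(\psi+\tau\xi)$. Their discriminants are nonpositive, and are negative for $\xi=\ri\psi$ if $f_j(\psi)>0$. For generic $(\psi,\xi)$ all their roots are therefore nonreal and simple. Two of them with a common root are then proportional, which requires $f_j(\psi)f_{j'}(\xi)=f_j(\xi)f_{j'}(\psi)$. For generic $(\psi,\xi)$ this happens only if $Q_j=Q_{j'}$, since both operators have trace one.

Continue the identity $\sum_jh_j\ln f_j=0$ analytically in $\tau$ around a root of $f_j$. Exactly the logarithms with $Q_{j'}=Q_j$ gain $2\pi\ri$, and for these $h_{j'}=h_j$. Hence $h_j(\psi+\tau\xi)$ vanishes identically in $\tau$. Thus $h_j(\psi)=0$ for generic $\psi$, and $[H,Q_j]=0$ for every $j$. \eop

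For example, let $H=K+H_{\rm int}$, where $K$ is nearest-neighbor hopping and $H_{\rm int}$ is a function of the $\hat n_{\bm x}$. Then $\tilde H=\chi K+H_{\rm int}$ with $\chi=M^{-1}\sum_\bk\cos\kappa_1<1$, and $[H,\tilde H]=(1-\chi)[K,H_{\rm int}]$. Hopping connects all configurations, so (S3) holds unless $H_{\rm int}$ is constant on $\cH_N$.

\section{Eigenstates and thermalization}
\label{s:therm}
In this section $N$ and $L$ are coprime. Then every nonzero shift changes the momentum. We compare a given translation-invariant Hamiltonian $H_0$ with nearby ones.

Fix $\delta>0$. A \textit{cell} $\cH_w$ is a nonzero spectral subspace with a given momentum and with $H_0$ in one of the intervals $((m-1)\delta,m\delta]$, $m\in\mathbb Z$. Let $\Pi_w$ be its projection and $d_w$ its dimension. The number of cells is at most
\[
n:=\lceil V(2\|H_0\|/\delta+2)\rceil\ge V .
\]
A \textit{$\delta$-deformation} of $H_0$ is a nondegenerate Hamiltonian $H$ that leaves each cell invariant and has its eigenvalues on that cell in the same interval. It is translation invariant, its eigenbasis is unambiguous, and $\|H-H_0\|\le\delta$. We call it \textit{random} if the eigenbases of the cells are independent and Haar distributed. From now on $S$ is the entropy belonging to $H$.

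\begin{description}
\item[(L4)] Choose independent Haar bases in fixed subspaces $\cH'_w\subset\cH_w$ of dimensions $d'_w$. Call a set $A$ of these basis vectors \textit{thin} if it contains at most $n^{-8}d'_w$ vectors from each cell, and let $\sP_A$ project onto its span. With probability at least $1-\ee^{-n}$, every thin set satisfies
\[
\Big\|\frac1M\sum_{\bk\in\mathcal K'}U_\bk^\dagger\sP_AU_\bk\Big\|\le\frac2M .
\]
\end{description}
\pf Let $\theta=n^{-8}$ and let $\bk$ be any nonzero lattice wavevector. Since $N\bk\ne0$ modulo $2\pi$, we have $\Pi_wU_\bk\Pi_w=0$. Cells with $d'_w<n^8$ do not meet thin sets. So consider $w\ne w'$ with $b:=d'_w\ge d'_{w'}\ge n^8$; the opposite order follows by taking adjoints.

Fix a unit vector of coefficients in each of the two bases, and let $\xi,\xi'$ be the resulting states. The vector $\xi$ is uniform on the unit sphere of $\cH'_w$ and independent of $\xi'$. Hence
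\[
\mathrm{Prob}\big(|\la\xi|U_\bk|\xi'\ra|>t\big)\le(1-t^2)^{b-1}\le\ee^{-(b-1)t^2}\qquad(0<t<1).
\]
In either cell there are at most $(\ee/\theta)^{\theta b}$ maximal thin supports. The unit sphere on each support has a $1/4$-net with at most $9^{2\theta b}$ points, and the norm of a matrix is at most twice its largest element between two such nets. Take $t=1/(2n^2)$. The probability that $\|\sP_A\Pi_wU_\bk\Pi_{w'}\sP_A\|>n^{-2}$ for some thin $A$ is then at most
\[
\exp\Big[2\theta b\ln\frac{81\ee}{\theta}-\frac{b-1}{4n^4}\Big]\le\ee^{-b/(8n^4)}\le\ee^{-n^4/8}.
\]
There are at most $n^3$ triples $(w,w',\bk)$. So, with the stated probability, all these blocks have norm at most $n^{-2}$, which gives $\|\sP_AU_\bk\sP_A\|\le1/n$.

Finally, $\sum_\bk U_\bk^\dagger\sP_AU_\bk$ has the same norm as the block matrix $(\sP_AU_{\bk-\bk'}\sP_A)_{\bk,\bk'\in\mathcal K'}$. That norm is at most $1+M/n\le2$. \eop

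Put $f_w=\sum_{j\in w}f_j$ and $\Sigma(\psi)=\sum_wf_w(\psi)\ln d_w$. The function $\Sigma$ does not depend on the deformation. Apply (L4) with $\cH'_w=\cH_w$. For a random deformation it follows that, with probability at least $1-\ee^{-n}$,
\begin{equation}
-\frac{2\ln D}{M}-8\ln n\ \le\ S(\psi)-\Sigma(\psi)\ \le\ \ln n
\qquad\text{for all normalized }\psi .
\label{e:unif}
\end{equation}
The upper bound holds for any distribution on at most $n$ cells. For the lower bound, let $A$ consist of the indices $j\in w$ with $f_j>n^8/d_w$. This set is thin, so $\sum_{j\in A}f_j\le2/M$. Outside $A$ we have $-\ln f_j\ge\ln d_w-8\ln n$, and on $A$ we have $-\ln f_j\ge0\ge\ln d_w-\ln D$. Summing with the weights $f_j$ gives (\ref{e:unif}).

We now consider the ETH. Let $\rho_j=\ee^{-\beta E_j}/Z(\beta)$ and
\[
S_\beta(E_j):=-\ln\rho_j=S(\beta)+\beta\big(E_j-\tr[\rho H]\big).
\]
This is the thermodynamic entropy $S(\beta)+o(V)$ for eigenstates at the thermal energy density.
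\begin{description}
\item[(R4)] With probability at least $1-\ee^{-n}$, a random $\delta$-deformation satisfies, for all $\beta\ge0$,
\begin{equation}
\sum_j\rho_j\,|S(j)-S_\beta(E_j)|\le2\beta\Delta_H+\frac{2\ln D}{M}+9\ln n .
\label{e:eth}
\end{equation}
For short-range fermions and for Bose--Hubbard type $H_0$, the right side is $o(V)$ already for $\delta=\epsilon\,\ee^{-V^\gamma}$, with any $\epsilon>0$ and $0<\gamma<1$.

Moreover, let $\Phi$ be a short-range fermionic interaction, and prescribe for each $L$ a particle number coprime to $L$. There is a single interaction $\Psi$, independent of the volume, with $\|\Psi(X)\|\le\epsilon\,\ee^{-|X|^\gamma}$, such that $\Phi+\Psi$ is short-range and makes the left side of (\ref{e:eth}) $o(V)$ at every temperature.
\end{description}
\pf By (\ref{e:max}), $x_j:=S_\beta(E_j)+\beta\Delta_H-S(j)\ge0$. By (\ref{e:sand}),
\[
\sum_j\rho_j\Sigma(j)=\sum_wf_w(\rho)\ln d_w\ge\eta(f(\rho))-\ln n\ge S(\beta)-\ln n .
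\]
Since $\sum_j\rho_jS_\beta(E_j)=S(\beta)$, Eq.~(\ref{e:unif}) gives $\sum_j\rho_jx_j\le\beta\Delta_H+2M^{-1}\ln D+9\ln n$. Now (\ref{e:eth}) follows from $|S(j)-S_\beta(E_j)|\le x_j+\beta\Delta_H$. The right side is $o(V)$ by (L3), because $\Delta_H\le\Delta_{H_0}+2\delta$ and $\ln n=O(V^\gamma)$.

We construct $\Psi$ by induction on large $L$. Let $H_0$ be the torus Hamiltonian of $\Phi$ and of the terms already chosen. Take a deformation $H$ with $\delta=\epsilon\,\ee^{-V^\gamma}$ that satisfies (\ref{e:eth}), and extend $H-H_0$ by zero to the other particle numbers. Assign $(H-H_0)/V$ to a cube of side $L$, and its translates to the translated cubes. On the torus these $V$ terms add up to $H-H_0$, by translation invariance. Larger cubes do not contribute to this torus. The norms are summable over $L$, so $\Phi+\Psi$ is short-range and (L3) applies to it. \eop

By contrast, a Fock eigenstate of a free field has $S(j)\le\ln M$, as noted in Y19. By (R4), perturbing a free field by less than any inverse power of $V$ raises this to the full thermodynamic value for almost all thermal eigenstates.

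To treat all states we need to know that no cell is accidentally small. Let $\Omega_*(E)$ be the smaller of the numbers of levels of $H_0$ in $(-\infty,E]$ and in $(E,\infty)$.
\begin{description}
\item[(L5)] For finite-range fermions there is a constant $C$ such that, with $\ell=C\ln V$, every interval $(E-2\ell,E+\ell]$ contains at least $\Omega_*(E)/(8V^3)$ levels of each momentum.
\end{description}
\pf For finite range, the $m$-fold commutator of $H_0$ with $a_{\bm x}$ has norm at most $m!\,c^m$, because each commutator adds a bounded number of sites to the support. Thus $\|\ee^{\pm\lambda H_0}a_{\bm x}\ee^{\mp\lambda H_0}\|\le2$ for $\lambda=1/(2c)$ (cf.\ Ref.~\cite{AKL}). For $B_{\bm k\bm k'}=a_{\bm k}^\dagger a_{\bm k'}$ the corresponding bound is $4V$. Put $\ell=3\lambda^{-1}\ln V$. If $\sP_1,\sP_2$ are spectral projections of $H_0$ on intervals at distance at least $\ell$, then
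\begin{equation}
\|\sP_1B_{\bm k\bm k'}\sP_2\|\le4V\ee^{-\lambda\ell}=4V^{-2}.
\label{e:jump}
\end{equation}

The $B_{\bm k\bm k'}$ generate the action of the unitary group $\mathrm U(V)$ on $\cH_N$. By Pieri's rule \cite{FH}, the operators on $\cH_N$ decompose into the representations with highest weights $(1^r,0^{V-2r},(-1)^r)$, $0\le r\le\min\{N,V-N\}$, each occurring once. The Casimir operator has the eigenvalues $2r(V+1-r)$ on them. Hence every traceless operator $T$ satisfies $\sum_{\bm k\bm k'}\|[B_{\bm k\bm k'},T]\|_2^2\ge2V\|T\|_2^2$ in the Hilbert--Schmidt norm.

Let $\sP$ project onto $H_0\le E$, and take $T=\sP-\tr\,\sP/D$. Then $\|T\|_2^2\ge\Omega_*/2$, and
\[
\sum_{\bm k\bm k'}\|(1-\sP)B_{\bm k\bm k'}\sP\|_2^2\ge V\Omega_*/2 .
\]
Let $\Omega_1$ be the number of levels in $(E-\ell,E]$. By (\ref{e:jump}), each of the $V^2$ terms is at most $\Omega_1+16V^{-4}\Omega_*$. Thus $\Omega_1\ge\Omega_*/(4V)$. Some momentum $\bm p$ carries at least $\Omega_*/(4V^2)$ of these levels. Let $\sP'$ project onto them.

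For $\bm q\ne0$,
\[
\sum_{\bm k}B_{\bm k+\bm q,\bm k}^\dagger B_{\bm k+\bm q,\bm k}=\sum_{\bm k}\hat n_{\bm k}(1-\hat n_{\bm k+\bm q})\ge1 .
\]
Indeed, the sum vanishes only on an occupied set invariant under $\bm q$, and the order of $\bm q$ would then divide both $N$ and $L$. Let $\Omega_2$ count the levels of momentum $\bm p+\bm q$ in $(E-2\ell,E+\ell]$. Using (\ref{e:jump}) again,
\[
\tr\,\sP'\le\sum_{\bm k}\|B_{\bm k+\bm q,\bm k}\sP'\|_2^2\le V\big(\Omega_2+32V^{-4}\tr\,\sP'\big).
\]
Therefore $\Omega_2\ge\tr\,\sP'/(2V)\ge\Omega_*/(8V^3)$. \eop

We now use soundness in its microcanonical form. We assume that $H_0$ has a continuous positive entropy density $s(u)$ on an open interval $\mathcal I$, in the sense that $V^{-1}\ln\#\{\text{levels in }VJ\}\to\max_Js$ for every compact interval $J\subset\mathcal I$ of positive length. A sequence of normalized states is \textit{sharp} at $u\in\mathcal I$ if $\|(H_0-Vu)\psi\|=o(V)$. Examples are the eigenstates, and the states with definite particle positions, whose energy density tends to $u$. The latter may be macroscopically inhomogeneous.
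\begin{description}
\item[(R5)] Let $H_0$ be such a finite-range fermionic Hamiltonian and $\delta=3\ell=O(\ln V)$.

(a) For a random $\delta$-deformation, outside an event of probability at most $\ee^{-n}$, \emph{all} states sharp at $u$ satisfy $S(\psi(t))=Vs(u)+o(V)$, uniformly in $t$. In particular this holds for every eigenstate of that energy density.

(b) For any prescribed $\phi$ sharp at $u$, there is a $\delta$-deformation for which $S(\phi)=O(\ln V)$, while $S(\phi(t))=Vs(u)+o(V)$ for all $t$ outside a set of upper density $o(1)$.
\end{description}
\pf Consider the cells with energy within $\epsilon V$ of $Vu$. There are thermodynamic shells of nearby energy density on both sides of them. So (L5) and the assumption on $s$ show that $V^{-1}\ln d_w\to s(u)$ uniformly on these cells, as $V\to\infty$ and then $\epsilon\to0$.

By (L3), the states $U_\bk\psi$ are sharp, uniformly in $\bk$, whenever $\psi$ is. By Chebyshev's inequality, $f_w$ gives these cells the total weight $1-o(1)$. The other cells contribute $o(1)\ln D$ to $\Sigma$. Hence
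\begin{equation}
\Sigma(\psi)=Vs(u)+o(V)\quad\text{for sharp }\psi .
\label{e:sigma}
\end{equation}
Sharpness holds uniformly in time, because $\|(H-Vu)\psi(t)\|$ is conserved and $\|H-H_0\|\le\delta$. As $n=O(V^2)$, part (a) follows from (\ref{e:unif}).

For (b), let $\mathcal G_w$ be the span of the vectors $\Pi_wU_\bk\phi$, $\bk\in\mathcal K'$, and let $\mathcal G=\bigoplus_w\mathcal G_w$. Then $\dim\mathcal G_w\le n$. Let $\cH'_w$ be the orthogonal complement of $\mathcal G_w$ in $\cH_w$, and fix bases for which the conclusion of (L4) holds. Call a cell large if $d'_w\ge n^{11}$. In a large cell let $\mathcal R_w$ be spanned by the first $n^3$ basis vectors, and in the other cells let $\mathcal R_w=0$. The vectors so selected form a thin set.

As eigenvectors of $H$ take the remaining basis vectors, together with an orthonormal basis of each $\mathcal G_w\oplus\mathcal R_w$ whose members all have the same overlap with $\Pi_w\phi$ in modulus. A discrete Fourier transform provides such a basis. Every $U_\bk\phi$ lies in $\mathcal G$, so $f(\phi)$ has at most $n(n+n^3)$ nonzero entries. Thus $S(\phi)=O(\ln V)$.

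For an arbitrary normalized $\psi$ put $g(\psi)=M^{-1}\sum_\bk\|\sP_{\mathcal G}U_\bk\psi\|^2$. By (L4), the eigenvectors in $\bigoplus_w(\mathcal G_w\oplus\mathcal R_w)$ carry a total weight of at most $g(\psi)+2/M$ in $f(\psi)$. Among the other eigenvectors, those with $f_j>n^8/d'_w$ form a thin set and carry at most $2/M$. Since $d_w\le(n+1)d'_w$ when $d'_w\ge1$, the argument for (\ref{e:unif}) gives
\begin{equation}
-\big(g(\psi)+4/M\big)\ln D-10\ln n\le S(\psi)-\Sigma(\psi)\le\ln n .
\label{e:last}
\end{equation}

Because $H$ is nondegenerate, the time average of $|\phi(t)\ra\la\phi(t)|$ is $\sum_j|\la j|\phi\ra|^2\sP_j$. Its part in the large cells has norm at most $n^{-3}$. The remaining part has trace $o(1)$, since $\phi$ is sharp and $s(u)>0$. The time average of $g(\phi(t))$ is therefore at most $n^{-3}\dim\mathcal G+o(1)\le1/n+o(1)$. By Markov's inequality, $g(\phi(t))=o(1)$ outside a set of times of upper density $o(1)$. Equations (\ref{e:sigma}) and (\ref{e:last}) complete the proof. \eop

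\section{Discussions}
\label{s:disc}
The reason (A1) can be avoided is that $U_\bk\rho U_\bk^\dagger$ need not be close to $\rho$. The proof of (R2) shows that the two can be almost perfectly distinguishable. It is enough that the shift cannot lower the entropy and does only subextensive work. By (\ref{e:max}), whenever $\Delta_H=o(V)$, no state exceeds the canonical entropy at its mean energy by an extensive amount. This confirms, at extensive order, the sign of the deviation from equilibrium anticipated in Y19.

Without the shift, $S$ reduces to the diagonal entropy \cite{Polkovnikov}. Estimates of the type (L1) are known for that quantity, with the constant $1-\gamma_{\rm Euler}$ in place of $\ln2$ \cite{Ikeda,GG}. The use of concentration of measure in (L2) follows the literature on typicality \cite{PSW}.

Randomizing an eigenbasis goes back to von Neumann \cite{vN} and Deutsch \cite{Deutsch}. It has been used within energy windows and degenerate eigenspaces to prove thermalization of observables \cite{Bertoni,Roos}. Those results do not control $S$, which involves all the overlaps $\la j'|U_\bk|j\ra$. Equation (\ref{e:unif}) is an entropic uncertainty relation. Such relations are known for independent random bases \cite{HLSW,Adamczak}, and the net argument in (L4) is the one used for restricted isometries \cite{BDDW}. Here the $M$ bases are shifts of a single basis, and the independence that is needed comes from the change of momentum. The construction in (R5b) is in the spirit of the embedding of special states by Shiraishi and Mori \cite{SM}.

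The two parts of (R5) should be read together. Part (b) realizes the process envisaged in Y19, with the entropy rising by its full thermodynamic value. Part (a) shows that (S1)--(S3) do not guarantee such a process. For a typical deformation, even a state with all particles on one side of the system has the equilibrium entropy density. Whether $S$ recognizes a given state as out of equilibrium thus depends on changes of $H$ that leave the thermodynamic functions unaffected. In this respect $S$ differs from entropies built on macroscopic observables \cite{vN,Chiba,IT}.

Some limitations remain. Y19 requires only continuity of the coefficients in wavevector space, whereas (L3) uses summability in position space. For more singular interactions (\ref{e:can}) and (\ref{e:mic}) still hold, but $W=o(V)$ has to be checked separately. The results (R4) and (R5) require $N$ and $L$ to be coprime, and the perturbations in them contain many-body terms of unbounded range. We have not proved the ETH or an extensive increase of $S$ for a fixed finite-range model, and (R5b) gives no relaxation time.

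\begin{thebibliography}{99}
\bibitem{PSW} S. Popescu, A. J. Short and A. Winter, Nature Phys. \textbf{2}, 754 (2006).
\bibitem{GLTZ} S. Goldstein, J. L. Lebowitz, R. Tumulka and N. Zangh\`i, arXiv:1903.11870.
\bibitem{vN} J. von Neumann, Z. Phys. \textbf{57}, 30 (1929).
\bibitem{SDA} D. \v{S}afr\'anek, J. M. Deutsch and A. Aguirre, arXiv:1707.09722; arXiv:1803.00665.
\bibitem{Meier} F. Meier, T. Rivlin, T. Debarba, J. Xuereb, M. Huber and M. P. E. Lock, arXiv:2406.01677.
\bibitem{Schindler} J. Schindler, P. Strasberg, N. Galke, A. Winter and M. G. Jabbour, arXiv:2503.15612.
\bibitem{Chiba} Y. Chiba, Y. Yoneta, R. Hamazaki and A. Shimizu, arXiv:2602.06657.
\bibitem{IT} C. Igelspacher and R. Tumulka, arXiv:2610.18553.
\bibitem{Y19} K. Yoshida, \textit{Boltzmann entropy for quantum field systems}, arXiv:1909.00961.
\bibitem{Deutsch} J. M. Deutsch, Phys. Rev. A \textbf{43}, 2046 (1991).
\bibitem{Srednicki} M. Srednicki, Phys. Rev. E \textbf{50}, 888 (1994).
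\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, \textit{Analysis and Geometry of Markov Diffusion Operators} (Springer, 2014).
\bibitem{LSM} E. Lieb, T. Schultz and D. Mattis, Ann. Phys. \textbf{16}, 407 (1961).
\bibitem{AKL} I. Arad, T. Kuwahara and Z. Landau, J. Stat. Mech. (2016) 033301.
\bibitem{FH} W. Fulton and J. Harris, \textit{Representation Theory} (Springer, 1991).
\bibitem{Polkovnikov} A. Polkovnikov, arXiv:0806.2862.
\bibitem{Ikeda} T. N. Ikeda, N. Sakumichi, A. Polkovnikov and M. Ueda, arXiv:1303.5471.
\bibitem{GG} O. Giraud and I. Garc\'ia-Mata, arXiv:1603.01624.
\bibitem{Bertoni} C. Bertoni, C. Wassner, G. Guarnieri and J. Eisert, arXiv:2403.18007.
\bibitem{Roos} B. Roos, S. Sugimoto, S. Teufel, R. Tumulka and C. Vogel, arXiv:2408.15832.
\bibitem{HLSW} P. Hayden, D. Leung, P. W. Shor and A. Winter, Commun. Math. Phys. \textbf{250}, 371 (2004).
\bibitem{Adamczak} R. Adamczak, R. Lata{\l}a, Z. Pucha{\l}a and K. \.Zyczkowski, arXiv:1412.7065.
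\bibitem{BDDW} R. Baraniuk, M. Davenport, R. DeVore and M. Wakin, Constr. Approx. \textbf{28}, 253 (2008).
\bibitem{SM} N. Shiraishi and T. Mori, Phys. Rev. Lett. \textbf{119}, 030601 (2017).
\end{thebibliography}

\end{document}
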